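# A short proof of Cheeger's inequalities for general symmetric forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cheeger inequalities of Chen and Wang for general (possibly unbounded) symmetric forms (Theorems 1.1 and 1.2) are derived, with their full constants, from one computation with the signed square $f|f|$. The three inequalities correspond to taking $f$ non-negative, of mean zero, or of median zero. A variant of the computation gives the best constant in one of them (Theorem 1.3).

## 1. Introduction

Cheeger's inequality [3] bounds the first eigenvalue of a Laplacian from below by an isoperimetric constant. Lawler and Sokal [6] carried it over to bounded jump processes, and Chen and Wang [4] to arbitrary symmetric forms of jump type. The aim of this note is a simpler proof of the main result of [4], namely its Theorems 1.1 and 1.2. The existence criteria of that paper are not discussed.

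Let $(E,\mathcal E,\pi)$ be a probability space containing a set of measure strictly between $0$ and $1$. Let $J$ be a symmetric measure on $E\times E$ and $K$ a measure on $E$. For measurable $f$, put
$$D(f)=\frac12\int J(dx,dy)\,(f(x)-f(y))^2+\int K(dx)f(x)^2\in[0,\infty].$$
The quantities to be estimated are
$$\lambda_0=\inf\{D(f):\pi(f^2)=1\},\qquad \lambda_1=\inf\{D(f):\pi(f)=0,\ \pi(f^2)=1\}.\tag{1.1}$$
The Cheeger constants are
$$h=\inf_{\pi(A)>0}\frac{J(A\times A^c)+K(A)}{\pi(A)},\tag{1.2}$$
$$k=\inf_{0<\pi(A)<1}\frac{J(A\times A^c)}{\pi(A)\pi(A^c)},\qquad 
k'=\inf_{0<\pi(A)<1}\frac{J(A\times A^c)}{\pi(A)\wedge\pi(A^c)}.\tag{1.3}$$
For jump processes with rates bounded by $M$, the results of [6] give $\lambda_0\ge h^2/(2M)$ and, when $K=0$,
$$\lambda_1\ge\max\Big\{\frac{k^2}{8M},\ \frac{k'^2}{2M}\Big\}.\tag{1.4}$$

To reach unbounded forms, Chen and Wang replace $M$ by weights. Fix measurable functions $r:E\times E\to[0,\infty)$ and $s:E\to[0,\infty)$, with $r$ symmetric, and set
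$$J^{(\alpha)}=I_{\{r>0\}}\,r^{-\alpha}J,\qquad K^{(\alpha)}=I_{\{s>0\}}\,s^{-\alpha}K,\qquad \alpha=0,\ \tfrac12,\ 1.$$
Their hypothesis, which they write as a bound on an operator norm, is
$$J^{(1)}(A\times E)+K^{(1)}(A)\le\pi(A),\qquad A\in\mathcal E.\tag{1.5}$$
We write $D^{(\alpha)}$, $\lambda_i^{(\alpha)}$, $h_\alpha$, $k_\alpha$, $k'_\alpha$ for the objects built from $(J^{(\alpha)},K^{(\alpha)})$. Condition (1.5) implies $\lambda_0^{(1)},h_1,k_1'\le1$ and $\lambda_1^{(1)}\le2$, so the expressions below make sense.

**Theorem 1.1 (Chen & Wang).** *Under (1.5),*
$$\lambda_0\ge\frac{h_{1/2}^2}{2-\lambda_0^{(1)}}\ge\frac{h_{1/2}^2}{1+\sqrt{1-h_1^2}}.\tag{1.6}$$

**Theorem 1.2 (Chen & Wang).** *Under (1.5), if $K=0$, then*
$$\lambda_1\ge\left(\frac{k_{1/2}}{\sqrt2+\sqrt{2-\lambda_1^{(1)}}}\right)^2,\tag{1.7}$$
$$\lambda_1\ge\frac{(k'_{1/2})^2}{1+\sqrt{1-(k_1')^2}}.\tag{1.8}$$

In [4], these three estimates rest on functional representations of $h,k,k'$ and have separate proofs.

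- For (1.6), a cemetery point is adjoined to $E$.
- For (1.7), the method of [6] is followed. One tests with $(f+c)^2$, estimates $\mathbb E|(X+c)^2-(Y+c)^2|$ for i.i.d. $X,Y$ at $c=0$ and as $c\to\infty$, and balances the two bounds by a minimax lemma. Sherlock's reworking [10] of the argument of [6] also needs both values of $c$.
- For (1.8), $f$ is cut in two at a median, and (1.6) is applied to auxiliary forms on the two supports.

Here these steps are replaced by one lemma on two real numbers (Lemma 2.1). It allows the single test function $f|f|$ to serve in all three cases. The main saving is in Theorem 1.2. For $f\ge0$, the computation reduces to the classical one.

Several ingredients are borrowed. Level sets followed by the Cauchy–Schwarz inequality are the standard method [3], [6]. The refinement leading to $\sqrt{1-h^2}$ is known for graphs [7], [2]. Distributing the weight $r^{-1/2}$ in the Cauchy–Schwarz inequality is the idea of [4]; see also [1]. The signed square of a function centred at its median is a known device [9, §3.3]. What we add is that it retains the second-order terms in (1.7) and (1.8), and that centring at the mean removes the optimization over $c$.

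With one further idea, (1.7) can be put in a sharp form.

**Theorem 1.3.** *Under (1.5), if $K=0$, then $\lambda_1\ge k_{1/2}^2/2$. The constant $1/2$ is best possible.*

In the bounded case this reads $\lambda_1\ge k^2/(2M)$, which implies both bounds in (1.4). For finite Markov kernels, Montenegro [8] proved $\lambda_1\ge2\big(1-\sqrt{1-k^2/4}\big)\ge k^2/4$. The bound $k^2/2$ for Markov kernels is stated without proof in [10], with a reference to [5], where to my knowledge only $k'$ is treated.

Section 2 contains the complete proofs of Theorems 1.1 and 1.2. The other two sections are supplementary: Section 3 proves the inequality of Theorem 1.3, and Section 4 shows its sharpness on Markov chains.

## 2. Proofs of Theorems 1.1 and 1.2

We use four symmetric functions of $(a,b)\in\mathbb R^2$:
$$u=\big|\,a|a|-b|b|\,\big|,\qquad \delta=(a-b)^2,\qquad \sigma=a^2+b^2,\qquad \eta=\delta\wedge\sigma .$$

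**Lemma 2.1.** *We have $u^2=\eta(2\sigma-\eta)$ and $\tfrac14\delta^2\le u^2\le\delta\big(2\sigma-\tfrac34\delta\big)$.*

*Proof.* If $ab\ge0$, then $\eta=\delta\le\sigma$ and $u^2=(a-b)^2(a+b)^2=\delta(2\sigma-\delta)$, which gives all three claims.

If $ab<0$, then $u=\eta=\sigma$ and $\sigma\le\delta\le2\sigma$. This gives the identity and the lower bound. For the upper bound,
$$\delta\big(2\sigma-\tfrac34\delta\big)-\sigma^2=\tfrac14(2\sigma-\delta)(3\delta-2\sigma)\ge0.\qquad\square$$

Given $f$ with $\pi(f^2)=1$ and a symmetric function $\varphi\ge0$ on $\mathbb R^2$, write
$$[\varphi]_\alpha=\frac12\int J^{(\alpha)}(dx,dy)\,\varphi(f(x),f(y))+\int K^{(\alpha)}(dx)\,\varphi(f(x),0).$$
Then $[\delta]_\alpha=D^{(\alpha)}(f)$ and $[\eta]_0\le[\delta]_0\le D(f)$. By (1.5), $[\sigma]_1\le1$.

The Cauchy–Schwarz inequality gives
$$[\sqrt{\varphi\chi}\,]_1^2\le[\varphi]_1[\chi]_1,\qquad [\sqrt{\varphi\chi}\,]_{1/2}^2\le[\varphi]_0[\chi]_1.$$
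For the second bound, write $r^{-1/2}\sqrt{\varphi\chi}=\sqrt\varphi\,\sqrt{\chi/r}$, and likewise with $s$. Inserting Lemma 2.1, we obtain
$$[u]_1^2\le[\eta]_1\big(2-[\eta]_1\big),\quad\text{hence}\quad 2-[\eta]_1\le1+\sqrt{1-[u]_1^2},\tag{2.1}$$
$$[u]_{1/2}^2\le D(f)\big(2-[\eta]_1\big),\tag{2.2}$$
$$[u]_{1/2}^2\le D(f)\big(2-\tfrac34D^{(1)}(f)\big).\tag{2.3}$$
The last factors in (2.2) and (2.3) are at least $1/2$, so the case $D(f)=\infty$ causes no difficulty.

Next let $A_t=\{f>t\}$. Since $u=\big|\int_b^a2|t|\,dt\big|$, symmetry and Tonelli's theorem give, for $\alpha=\frac12,1$,
$$[u]_\alpha=\int_{\mathbb R}2|t|\,J^{(\alpha)}(A_t\times A_t^c)\,dt+K^{(\alpha)}(f^2).\tag{2.4}$$
Tonelli's theorem applies because $J^{(1)},K^{(1)}$ are finite, and so $J^{(1/2)}=\sqrt r\,J^{(1)}$ and $K^{(1/2)}=\sqrt s\,K^{(1)}$ are $\sigma$-finite.

It remains to bound (2.4) from below under each of the three normalizations of $f$.

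*Proof of Theorem 1.1.* Passing from $f$ to $|f|$ increases neither $D$ nor $D^{(1)}$, so let $f\ge0$ and $\pi(f^2)=1$. By (2.4),
$$[u]_\alpha=\int_0^\infty2t\,\big\{J^{(\alpha)}(A_t\times A_t^c)+K^{(\alpha)}(A_t)\big\}dt\ge h_\alpha\int_0^\infty2t\,\pi(A_t)\,dt=h_\alpha .$$
Since $\eta=\delta$ on $[0,\infty)^2$, we have $[\eta]_1=D^{(1)}(f)\ge\lambda_0^{(1)}$. Thus (2.2) and (2.1) give
$$h_{1/2}^2\le D(f)\big(2-\lambda_0^{(1)}\big),\qquad 2-D^{(1)}(f)\le1+\sqrt{1-h_1^2}.$$
Optimizing over $f$ in each inequality yields (1.6). $\square$

*Proof of Theorem 1.2.* a) Let $\pi(f)=0$ and $\pi(f^2)=1$. We use (2.4), the same identity for the measure $\pi\times\pi$, and $u\ge\delta/2$:
$$\begin{aligned}[u]_{1/2}&\ge k_{1/2}\int_{\mathbb R}2|t|\,\pi(A_t)\pi(A_t^c)\,dt
=\frac{k_{1/2}}2\iint u(f(x),f(y))\,\pi(dx)\pi(dy)\\
&\ge\frac{k_{1/2}}4\iint(f(x)-f(y))^2\,\pi(dx)\pi(dy)=\frac{k_{1/2}}2 .\end{aligned}$$
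Since $D^{(1)}(f)\ge\lambda_1^{(1)}$, (2.3) gives
$$\lambda_1\ge\frac{k_{1/2}^2}{8-3\lambda_1^{(1)}}.\tag{2.5}$$
This implies (1.7). Indeed, $\tau=\sqrt{2-\lambda_1^{(1)}}$ lies in $[0,\sqrt2]$, so
$$8-3\lambda_1^{(1)}=2+3\tau^2\le(\sqrt2+\tau)^2.$$

b) If $g$ has mean $0$, variance $1$ and a median $m$, then $f=(g-m)/\sqrt{1+m^2}$ has median $0$, $\pi(f^2)=1$ and $D(f)\le D(g)$. So it suffices to bound $D(f)$ for such $f$. We have $\pi(A_t)\le1/2$ for $t>0$ and $\pi(A_t^c)\le1/2$ for $t<0$. By (2.4),
$$[u]_\alpha\ge k'_\alpha\Big\{\int_0^\infty2t\,\pi(f>t)\,dt+\int_{-\infty}^02|t|\,\pi(f\le t)\,dt\Big\}=k'_\alpha .$$
Now (2.2) and (2.1) give $(k'_{1/2})^2\le D(f)\big(1+\sqrt{1-(k_1')^2}\big)$, which proves (1.8). $\square$

## 3. The Best Constant. Proof of Theorem 1.3

In (2.4) the level sets are weighted by $|t|$, the distance from $t$ to one chosen centre. We now average this distance over the distribution of $f$.

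*Proof of Theorem 1.3.* Let $\pi(f)=0$, $\pi(f^2)=1$ and $D(f)<\infty$. Put $F(t)=\pi(f\le t)$ and
$$P(t)=\pi\big((t-f)^+\big)=\int_{-\infty}^tF,\qquad Q(t)=\pi\big((f-t)^+\big)=\int_t^\infty(1-F).$$
Then $P(t)-Q(t)=t$. The function $\psi(t)=P(t)+Q(t)=\pi(|f-t|)$ is convex, and $|t|\le\psi(t)\le|t|+1$. Hence $g=\psi(f)$ satisfies $1\le\|g\|<\infty$, where $\|\cdot\|$ is the norm of $L^2(\pi)$.

a) We have $P(t)^2=\int_{-\infty}^t2PF$ and $Q(t)^2=\int_t^\infty2Q(1-F)$. By Tonelli's theorem,
$$\int_{\mathbb R}2\psi F(1-F)\,dt=\pi\big(P(f)^2+Q(f)^2\big)=\frac{\|g\|^2+\|f\|^2}2\ge\|g\|.\tag{3.1}$$

b) Convexity gives $\big|\int_b^a2\psi\big|\le|a-b|\,(\psi(a)+\psi(b))$. Using (3.1), then Tonelli's theorem as in (2.4), and finally the Cauchy–Schwarz inequality and (1.5), we get
$$\begin{aligned}k_{1/2}\|g\|&\le\int_{\mathbb R}2\psi(t)\,J^{(1/2)}(A_t\times A_t^c)\,dt\\
&\le\frac12\int J^{(1/2)}(dx,dy)\,|f(x)-f(y)|\,\big(g(x)+g(y)\big)\\
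&\le\Big\{D(f)\cdot\frac12\int J^{(1)}(dx,dy)\,\big(g(x)+g(y)\big)^2\Big\}^{1/2}\le\sqrt{2D(f)}\;\|g\|.\end{aligned}$$
Therefore $D(f)\ge k_{1/2}^2/2$. Sharpness is shown by either example below. $\square$

## 4. Sharpness for Markov Chains

**Example 4.1.** *Let $E=\{0,1\}$ with $\pi$ uniform, $J(0,1)=J(1,0)=1/2$, $K=0$ and $r\equiv1$. Then equality holds in (2.5) and in Theorem 1.3.*

*Proof.* Condition (1.5) holds with equality, and $\lambda_1=\lambda_1^{(1)}=k_{1/2}=2$. $\square$

The second example shows that $1/2$ remains optimal as $\lambda_1^{(1)}\to0$, where the constant in (1.7) tends to $1/8$.

**Example 4.2.** *Consider the birth–death process on $\mathbb Z_+$ with constant birth rate $b>0$ and death rate $a>b$, and take $r\equiv a+b$. As $b\uparrow a$, we have $\lambda_1^{(1)}\to0$ and $\lambda_1/k_{1/2}^2\to1/2$.*

*Proof.* Here $\pi_i=(1-b/a)(b/a)^i$ and $J(i,i-1)=J(i-1,i)=a\pi_i$. It is classical that $\lambda_1=(\sqrt a-\sqrt b)^2$ (see [4, Example 4.6]). Hence $\lambda_1^{(1)}=\lambda_1/(a+b)\to0$.

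In computing $k$ we may assume $0\notin A$. With $i=\min A$,
$$J(A\times A^c)\ge a\pi_i=(a-b)\sum_{j\ge i}\pi_j\ge(a-b)\,\pi(A).$$
Thus $k_{1/2}\ge(a-b)/\sqrt{a+b}$. Together with the inequality proved in Section 3, this gives
$$\frac12\le\frac{\lambda_1}{k_{1/2}^2}\le\frac{a+b}{(\sqrt a+\sqrt b)^2}\longrightarrow\frac12 .\qquad\square$$
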